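\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm,mathtools,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{example}[theorem]{Example}
\newtheorem{examples}[theorem]{Examples}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\one}{\mathbf 1}
\newcommand{\defi}{\coloneqq}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ber}{Ber}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Res}{Res}

\allowdisplaybreaks

\begin{document}

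\begin{abstract}
We determine the boundary terms of the Berezin integral under a change of
variables, assuming neither that the domain has corners nor that the
substitution is regular at the boundary. On a domain of locally finite
perimeter, they are the flux of one explicit vector density. This class of
domains is optimal, and in dimension $(p,q)$ the vector density can be chosen
naturally if and only if $p=1$ or $q\le5$. For substitutions with poles, such as
polar coordinates of arbitrary rank, the boundary terms are given by a residue
formula.
\end{abstract}

\title[Boundary terms of the Berezin integral]{Berezin Integration on Rough
Domains and for Singular Retractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Berezin's integral obeys the usual substitution rule only if the integrand has
compact support. In general, shifting the even coordinates by nilpotents produces
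additional contributions from the boundary. Their structure was first analysed by
Rothstein \cite{Ro87}. In the supersymmetric theory of disordered systems, where
they often make up an essential part of the answer, they are known as
Efetov--Wegner terms.

Alldridge, Hilgert and Palzer \cite{AHP12} gave the problem a global form. A
\emph{retraction} $\gamma\colon M\to M_0$ of a supermanifold of dimension $(p,q)$
onto its underlying manifold sends a Berezin density $\omega$ to an ordinary
density $\gamma_!\omega$, and one sets
\[
  \int_{(E,\gamma)}\omega\defi\int_E\gamma_!\omega\qquad(E\subseteq M_0).
\]
A change of variables then amounts to a change of retraction. Suppose that
$N_0=\{\rho_1>0,\dots,\rho_n>0\}$ is a manifold with corners in $M_0$, that
$\gamma,\gamma'$ are retractions on all of $M$, and that $\omega$ is smooth and
compactly supported on $M$. Their main result \cite[Theorem~5.15]{AHP12} reads
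\begin{equation}\label{eq:AHP}
  \int_{(N,\gamma')}\omega=\int_{(N,\gamma)}\omega
  +\sum_H\sum_{j\in J_H}\pm\int_{(H,\gamma_H)}
  \big(\omega_j.D^{j\downarrow}\big)\big|_H .
\end{equation}
Here $H$ runs over the faces of all codimensions, $j$ over multi-indices,
$\omega_j=\frac1{j!}(\gamma'^*\rho-\gamma^*\rho)^j\omega$, and $D$ is an
auxiliary family of transversal derivations.

This theorem leaves out cusps, cones and even a drop with a single corner. More
seriously, it leaves out polar coordinates, for which either the retraction or
the density blows up at the boundary. In this paper we remove both restrictions,
and we determine how far one can go. Put $k\defi\lfloor q/2\rfloor$.

Our first main result (Theorem~\ref{thm:flux}) holds for every set $E$ of locally
finite perimeter:
\begin{equation}\label{eq:intro-flux}
  \int_{(E,\gamma')}\omega=\int_{(E,\gamma)}\omega+\int_{\partial^*E}\Phi\omega,
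  \qquad
  \Phi\omega\defi\sum_{j=1}^k\frac{(-1)^j}{j!}\dv^{j-1}\gamma_!(v^{\otimes j}\omega).
\end{equation}
Here $\partial^*E$ is the reduced boundary, and $v$ is the nilpotent vector
pointing from $\gamma$ to $\gamma'$, measured with a connection on $M_0$. There
is one boundary integral, its integrand does not depend on $E$, and faces of
higher codimension play no role. Compact support may be replaced by an
integrability condition.

The formula is optimal in two respects. Firstly, it involves $k-1$ derivatives of
$\omega$, as does \eqref{eq:AHP}, and we show that the boundary terms of a
measurable set have order at most $k-1$ for all retractions \emph{if and only if}
the set has locally finite perimeter. In fact, we characterise the sets whose
boundary terms have order at most $m$, for every real $m\ge0$
(Theorem~\ref{thm:order}). Secondly, one would like an integrand which requires
no choice at all. We prove that it exists \emph{if and only if} $p=1$ or $q\le5$
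(Theorem~\ref{thm:natural}).

Our second main result (Theorem~\ref{thm:residue}) allows $\gamma$, $\gamma'$ and
$\omega$ to have poles of any order at the boundary. The boundary is given by a
function $\rho$ which is locally analytic up to a positive factor, and it may be
arbitrarily singular. With the nilpotent superfunction
$\lambda\defi\log(\gamma'^*\rho/\gamma^*\rho)$, we have
\begin{equation}\label{eq:intro-res}
  \int_{(N,\gamma')}\omega=\int_{(N,\gamma)}\omega
  +\sum_{j=1}^{\min(p,k)}\frac1{j!}R_j\big(\gamma_!(\lambda^j\omega)\big),
\end{equation}
where $R_j(\beta)$ is the coefficient of $s^{-j}$ in $\int_{N_0}\rho^s\beta$.
Divergent integrals are read as finite parts. In the presence of corners there is
a version with exactly one residue for each face (Corollary~\ref{cor:corners}),
and \eqref{eq:AHP} is the special case without poles. We also obtain a
substitution rule for analytic maps which degenerate at the boundary
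(Corollary~\ref{cor:subst}).

That $\gamma'_!\omega-\gamma_!\omega$ is exact goes back to Rothstein; see also
\cite[Corollary~2.13]{AHP12}. Zirnbauer \cite{Zi96} uses primitives of this
`anomaly', chosen chart by chart, to integrate over cell decompositions. Guzm\'an
Ad\'an and Sommen \cite{GS18} integrate over domains with smooth boundary by
means of Heaviside functions of superfunctions. Boundary terms in polar
coordinates were computed by Alldridge and Palzer in rank one \cite{AP14,AP16}
and by Kieburg for Hermitian supermatrices \cite{Ki11}. A method for symmetric
superspaces is described in the physics literature \cite{ZH95}.

Two ideas are borrowed from ordinary geometry. The use of a connection in
\eqref{eq:intro-flux}, and the threshold at order three behind
Theorem~\ref{thm:natural}, are modelled on the theory of higher order
Poincar\'e--Cartan forms \cite{HK83,Ko84}. Formula \eqref{eq:intro-res} is a
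nilpotent counterpart of the formulae of Felder--Kazhdan \cite{FK18} and Svensson
\cite{Sv23} for the dependence of a finite part on its regularisation, and we use
their method of complex powers.

We point out two limits of our results. For singularities worse than poles, we
only express the boundary term as a limit of fluxes
(Corollary~\ref{cor:limit}). For polar coordinates, we reduce the boundary terms
to ordinary residues on the radial space, but we do not evaluate these for
general root systems.

\smallskip
The paper is organised as follows. Section~\ref{sec:prelim} fixes the notation.
In Section~\ref{sec:flux} we construct $\Phi$ and prove \eqref{eq:intro-flux}.
Sections~\ref{sec:order} and~\ref{sec:natural} contain the two optimality
theorems. In Section~\ref{sec:poles} we prove \eqref{eq:intro-res} and apply it
to polar and Gram--Schmidt coordinates.

\section{The Berezin integral relative to a retraction}\label{sec:prelim}

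We work with real smooth supermanifolds \cite{Le80} and keep the notation of
\cite{AHP12}. Throughout, $M$ has dimension $(p,q)$ with $p\ge1$ and $q\ge2$, and
$k=\lfloor q/2\rfloor$. A product of more than $k$ even nilpotent superfunctions
vanishes. The space of Berezin densities on $M$ is denoted by $|\Ber|M$.

\begin{definition}
A \emph{retraction} is a morphism $\gamma\colon M\to M_0$ whose underlying map is
the identity. Coordinates $x=(u,\xi)$ are \emph{adapted} to $\gamma$ if
$u=\gamma^*(u_0)$. In such coordinates, we write
\begin{equation}\label{eq:coeff}
  \omega=\sum_{\mu\in\{0,1\}^q}\gamma^*(f_\mu)\,\xi^\mu\,|Dx|,\qquad
  \gamma_!\omega\defi f_{(1,\dots,1)}\,|du_0| .
\end{equation}
We call $\omega$ \emph{integrable} over a measurable set $E$ with respect to
$\gamma$ if $\gamma_!\omega$ is absolutely integrable over $E$. For an open
subspace $N$, we write $\int_{(N,\gamma)}$ for $\int_{(N_0,\gamma)}$.
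\end{definition}

We have dropped the conventional sign $(-1)^{s(p,q)}$ of \cite{AHP12}, which
multiplies all our formulae alike. By \cite[Section~2]{AHP12}, retractions exist,
$\gamma_!$ is well-defined and local, and
\begin{equation}\label{eq:facts}
  \gamma_!\big(\gamma^*(h)\,\omega\big)=h\,\gamma_!\omega,\qquad
  (\varphi^*\gamma)_!\,\varphi^*\omega=\varphi_0^*(\gamma_!\omega)
\end{equation}
for smooth functions $h$ and isomorphisms $\varphi$, where
$\varphi^*\gamma\defi\varphi_0^{-1}\circ\gamma\circ\varphi$. Moreover,
$\int_{M_0}\gamma_!\omega$ is independent of $\gamma$ if $\omega$ has compact
support. Applying this to $\gamma'^*(h)\,\omega$, we find
\begin{equation}\label{eq:duality}
  \int_{M_0}h\,\gamma'_!\omega=\int_{M_0}\gamma_!\big(\gamma'^*(h)\,\omega\big)
  \qquad\text{for all }h\in C_c^\infty(M_0),\ \omega\in|\Ber|M .
\end{equation}

We shall also use Taylor's formula. Let $\psi,\psi'$ be morphisms from $M$ to an
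ordinary manifold with the same underlying map, and let $w$ be local coordinates
on the target. Then
\begin{equation}\label{eq:taylor}
  \psi'^*(h)=\sum_{|\alpha|\le k}\frac1{\alpha!}
  \big(\psi'^*w-\psi^*w\big)^\alpha\,\psi^*(\partial^\alpha h).
\end{equation}
Inserting this in \eqref{eq:duality} and integrating by parts gives the pointwise
form of Rothstein's formula (\emph{cf.}~\cite[Theorem~4.4]{AHP12}). In a chart
$u_0$ of $M_0$,
\begin{equation}\label{eq:local}
  \gamma'_!\omega=\sum_{|\alpha|\le k}\frac{(-1)^{|\alpha|}}{\alpha!}\,
  \partial^\alpha\gamma_!(\nu^\alpha\omega),\qquad
  \nu\defi\gamma'^*(u_0)-\gamma^*(u_0).
\end{equation}
Here, and whenever a chart is fixed, densities are identified with functions by
means of $|du_0|$.

\section{Boundary terms---the flux formula}\label{sec:flux}

Fix retractions $\gamma,\gamma'$ on $M$ and a torsion-free connection $\nabla$ on
$M_0$, with Christoffel symbols $\Gamma^a_{bc}$. We begin with a covariant form
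of \eqref{eq:taylor}.

\begin{lemma}\label{la:v}
There is an even section $v$ of $\gamma^*TM_0$ with nilpotent components,
naturally attached to $(\gamma,\gamma',\nabla)$, such that
\begin{equation}\label{eq:covtaylor}
  \gamma'^*(h)=\sum_{j=0}^k\frac1{j!}
  \big\langle v^{\otimes j},\gamma^*(\nabla^jh)\big\rangle
  \qquad\text{for all }h\in C^\infty(M_0).
\end{equation}
In a chart, $v^a=\nu^a+\frac12\sum_{b,c}\gamma^*(\Gamma^a_{bc})\nu^b\nu^c$ up to
terms of degree at least three in $\nu$. If the $\Gamma^a_{bc}$ vanish, then
$v=\nu$.
\end{lemma}

\begin{proof}
The map $(o,w)\mapsto(o,\exp_ow)$ identifies a neighbourhood of the zero section
of $TM_0$ with a neighbourhood of the diagonal in $M_0\times M_0$. The morphism
$(\gamma,\gamma')$ takes values in the latter, so it lifts to a morphism
$M\to TM_0$ over $\gamma$. This lift is $v$. Its underlying map is the zero
section, so the $v^a$ are nilpotent. Now
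\[
  h(\exp_ow)=\sum_{j\le k}\frac1{j!}\langle w^{\otimes j},\nabla^jh(o)\rangle
\]
up to a smooth combination of monomials of degree $k+1$ in $w$, and these pull
back to zero. This proves \eqref{eq:covtaylor}. For the last assertions, let $h$
be a coordinate function and solve for $v$.
\end{proof}

A \emph{vector density} is a section $F$ of the tensor product of $TM_0$ with the
density bundle. Its divergence, locally $\sum_a\partial_aF^a$, is a density. For
a symmetric contravariant tensor density $\mu$, let $\dv\mu$ be the contraction
of $\nabla\mu$. As $\nabla$ is torsion-free, the two meanings of $\dv$ agree on
vector densities.

\begin{definition}
By \eqref{eq:facts}, $\gamma_!(v^{\otimes j}\omega)$ is a well-defined symmetric
tensor density of rank $j$ on $M_0$. The \emph{transgression} from $\gamma$ to
$\gamma'$ is the vector density
\[
  \Phi\omega=\Phi^\nabla_{\gamma,\gamma'}\omega\defi
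  \sum_{j=1}^k\frac{(-1)^j}{j!}\dv^{j-1}\gamma_!(v^{\otimes j}\omega).
\]
It is a differential operator of order at most $k-1$ in the coefficients $f_\mu$
of \eqref{eq:coeff}.
\end{definition}

\begin{proposition}\label{prop:div}
We have $\gamma'_!\omega-\gamma_!\omega=\dv\Phi\omega$ for all
$\omega\in|\Ber|M$.
\end{proposition}

\begin{proof}
For $h\in C_c^\infty(M_0)$, Equations \eqref{eq:duality} and \eqref{eq:covtaylor}
give
\[
  \int_{M_0}h\,\gamma'_!\omega
  =\sum_{j=0}^k\frac1{j!}\int_{M_0}
   \big\langle\nabla^jh,\gamma_!(v^{\otimes j}\omega)\big\rangle
  =\int_{M_0}h\sum_{j=0}^k\frac{(-1)^j}{j!}\dv^j\gamma_!(v^{\otimes j}\omega).
\]
The summand with $j=0$ is $\gamma_!\omega$, and $h$ is arbitrary.
\end{proof}

Recall that a measurable set $E\subseteq M_0$ has \emph{locally finite perimeter}
if, in every chart, the first derivatives of $\one_E$ are Radon measures. By De
Giorgi's theorem \cite[Section~3.5]{AFP00}, one then has in any chart
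\[
  \one_E\dv F-\dv(\one_EF)=(F\cdot n)\,\mathcal H^{p-1}|_{\partial^*E}
\]
for smooth $F$, where $\partial^*E$ is the reduced boundary and $n$ is the outer
normal. The left hand side shows that this measure does not depend on the chart.
If it is finite, we write $\int_{\partial^*E}F$ for its integral, the \emph{flux}
of $F$. For compactly supported $F$, the flux equals $\int_E\dv F$. Every
Lipschitz domain, and in particular every manifold with corners, has locally
finite perimeter.

\begin{theorem}[Change of variables formula]\label{thm:flux}
Let $\gamma,\gamma'$ be retractions on $M$, and let $E\subseteq M_0$ have locally
finite perimeter. Then
\[
  \int_{(E,\gamma')}\omega=\int_{(E,\gamma)}\omega+\int_{\partial^*E}\Phi\omega
\]
for every compactly supported $\omega\in|\Ber|M$. The same is true for arbitrary
$\omega$, provided that the three integrals converge absolutely and
$\int_E|\Phi\omega|_g<\infty$ for some complete Riemannian metric $g$ on $M_0$.
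\end{theorem}

\begin{proof}
It suffices to prove the second statement, for which we use Gaffney's cut-off
argument \cite{Ga54}. Since $g$ is complete, there are $h_l\in C_c^\infty(M_0)$
with $0\le h_l\le1$, $h_l\to1$ pointwise and $\sup|dh_l|_g\to0$. By
Proposition~\ref{prop:div},
\[
  \int_Eh_l\,(\gamma'_!\omega-\gamma_!\omega)+\int_E\langle dh_l,\Phi\omega\rangle
  =\int_E\dv(h_l\Phi\omega)=\int_{\partial^*E}h_l\,\Phi\omega .
\]
The second integral on the left tends to zero, and dominated convergence applies
to the first and to the last.
\end{proof}

Without any hypothesis on the domain, the following remains true.

\begin{corollary}\label{cor:limit}
Let $N\subseteq M$ be any open subspace.
\begin{enumerate}[(i)]
\item Let $\gamma,\gamma'$ be retractions on $N$, and let $\omega\in|\Ber|N$ be
integrable with respect to both. If the sets $E_l\Subset N_0$ have finite
perimeter and $\one_{E_l}\to1$ almost everywhere on $N_0$, then
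\[
  \int_{(N,\gamma')}\omega=\int_{(N,\gamma)}\omega
  +\lim_{l\to\infty}\int_{\partial^*E_l}\Phi\omega .
\]
\item If $\gamma,\gamma'$ are retractions on $M$ and $\omega\in|\Ber|M$ has
compact support, then $\int_{(N,\gamma')}\omega-\int_{(N,\gamma)}\omega$ depends
only on the values of $\Phi\omega$ on $\partial N_0$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (i), apply the theorem to $E_l$ in $N$ and use dominated convergence. For
(ii), let $F$ be a compactly supported smooth vector density vanishing on
$\partial N_0$. Then $\one_{N_0}F$ is Lipschitz, with divergence $\one_{N_0}\dv F$
almost everywhere. Hence $\int_{N_0}\dv F=0$.
\end{proof}

\begin{examples}\label{ex:flux}\mbox{}
\begin{enumerate}[(i)]
\item Let $q\le5$, so that $\nu^\alpha=0$ for $|\alpha|\ge3$. A symmetric tensor
density of rank two satisfies
$(\dv\mu)^a=\sum_b\partial_b\mu^{ab}+\sum_{b,c}\Gamma^a_{bc}\mu^{bc}$. By
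Lemma~\ref{la:v}, the Christoffel symbols cancel in $\Phi$, and
\begin{equation}\label{eq:k2}
  (\Phi\omega)^a=-\gamma_!(\nu^a\omega)
  +\frac12\sum_b\partial_b\gamma_!(\nu^a\nu^b\omega).
\end{equation}
For the square in $\RR^{2|4}$, the flux of this vector density replaces the
twelve boundary integrals of \cite[Examples~5.18]{AHP12}. The corner terms
reappear when the tangential derivatives are integrated along the edges.
\item Some condition at infinity is needed in Theorem~\ref{thm:flux}. On
$\RR^{1|2}$, let $\gamma^*(u_0)=u$, $\gamma'^*(u_0)=u+\xi_1\xi_2$ and
$\omega=\arctan(u)|Dx|$. Then $\gamma_!\omega=0$ and
$\gamma'_!\omega=-(1+u_0^2)^{-1}|du_0|$. The two integrals over $E=\RR$ differ by
$\pi$, although $E$ has no boundary.
\end{enumerate}
\end{examples}

\section{Boundary terms---the optimal class of domains}\label{sec:order}

For any measurable set $E\subseteq M_0$ and compactly supported $\omega$, put
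\[
  B_E(\omega)=B_E^{\gamma,\gamma'}(\omega)\defi
  \int_{(E,\gamma')}\omega-\int_{(E,\gamma)}\omega=\int_E\dv\Phi\omega .
\]

\begin{definition}
Let $m\ge0$ be real. We say that $B_E$ has \emph{order at most $m$} if
$|B_E(\omega)|\le C_K\max_\mu\|f_\mu\|_{C^m}$ whenever $\omega$ is supported in a
compact subset $K$ of a chart adapted to $\gamma$. Here the $f_\mu$ are the
coefficients in \eqref{eq:coeff}, and $C^m$ is the H\"older norm if $m$ is not an
integer.
\end{definition}

\begin{theorem}\label{thm:order}
Let $E\subseteq M_0$ be measurable and $m\ge0$. Then $B_E^{\gamma,\gamma'}$ has
order at most $m$ for all retractions $\gamma,\gamma'$ on $M$
\begin{enumerate}[(i)]
\item always, if $m\ge k$;
\item precisely when $\one_E\in W^{k-m,1}_{\mathrm{loc}}$, if $k-1<m<k$;
\item precisely when $E$ has locally finite perimeter, if $m=k-1$;
\item precisely when $E$ is a union of components of $M_0$ up to a null set, if
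$m<k-1$.
\end{enumerate}
\end{theorem}

Thus, beyond the sets of Theorem~\ref{thm:flux}, the boundary terms cannot always
be written as integrals of derivatives of order at most $k-1$, whatever Radon
measures one allows.

We use a standard Littlewood--Paley decomposition $(\psi_j)_{j\ge0}$ on $\RR^p$.
The $\psi_j$ are real even Schwartz functions with $\sum_j\hat\psi_j=1$, and
$\psi_j=2^{jp}\psi(2^j\,\cdot)$ for $j\ge1$. Here $\hat\psi_0$ is supported in a
ball, $\hat\psi$ in an annulus, and $\hat\psi_j\hat\psi_l=0$ for $|j-l|>1$. We
need the following facts \cite[Sections~1.3, 2.5.7 and~2.5.12]{Tr83}.
\begin{enumerate}[(a)]
\item For $0<\sigma<1$, a function $w\in L^1$ lies in $W^{\sigma,1}$ if and only
if $\sum_j2^{j\sigma}\|\psi_j*w\|_1<\infty$.
\item For non-integral $m>0$, the norm $\|\phi\|_{C^m}$ is equivalent to
$\sup_j2^{jm}\|\psi_j*\phi\|_\infty$.
\item Each derivative increases the $L^1$- or $L^\infty$-norm of $\psi_j*\phi$ by
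a factor of at most $C2^j$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
Put $\sigma\defi k-m$.

\emph{Step 1: sufficiency.} Case (i) is clear, and (iii) and (iv) follow from
Theorem~\ref{thm:flux}. For (ii), work in a chart and let $w=\chi\one_E$, where
the cut-off function $\chi$ equals $1$ near $K$. If $F$ is a component of
$\Phi\omega$, then (b) and (c) give
\[
  \Big|\int w\,\partial_aF\Big|
  \le\sum_{|j-l|\le1}\|\psi_j*w\|_1\|\partial_a(\psi_l*F)\|_\infty
  \le C\|F\|_{C^{1-\sigma}}\sum_j2^{j\sigma}\|\psi_j*w\|_1 .
\]
The last sum is finite by (a), and
$\|F\|_{C^{1-\sigma}}\le C\max_\mu\|f_\mu\|_{C^m}$.

\emph{Step 2: test retractions.} From now on, assume that the order is at most
$m<k$ for all retractions. Fix $\gamma$, an adapted chart $U$ and an open set
$V\Subset U_0$. Let $\theta\in C_c^\infty(U_0)$ equal $1$ on $V$, and put
$t\defi\xi_1\xi_2+\dots+\xi_{2k-1}\xi_{2k}$. For fixed $a$, define $\gamma'$ by
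$\nu^b=\delta_{ab}\gamma^*(\theta)t$ on $U$, and by $\gamma'=\gamma$ off the
support of $\theta$. For $\phi\in C_c^\infty(V)$, take
$\omega=\gamma^*(\phi)\,\xi_{2k+1}\cdots\xi_q\,|Dx|$. Since
$t^k=k!\,\xi_1\cdots\xi_{2k}$, Equation \eqref{eq:local} gives
\[
  B_E(\omega)=(-1)^k\int_E\partial_a^k\phi .
\]
Let $\chi\in C_c^\infty(V)$ and $w\defi\chi\one_E$. We claim that
\begin{equation}\label{eq:star}
  \Big|\int w\,\partial_a^k\phi\Big|\le C\|\phi\|_{C^m}
  \qquad(a=1,\dots,p)
\end{equation}
for all smooth $\phi$ on $\RR^p$ with bounded derivatives. Indeed,
\[
  \chi\,\partial_a^k\phi=\sum_{l=0}^k(-1)^l\binom kl
  \partial_a^{k-l}\big((\partial_a^l\chi)\,\phi\big).
\]
The integral over $E$ of the term with $l=0$ is bounded by $C\|\phi\|_{C^m}$, by
assumption. The others are bounded by $C\|\phi\|_{C^{k-1}}$. This proves
\eqref{eq:star} in cases (ii) and (iii).

We treat case (iv) after case (iii), so we may assume there that $E$ has locally
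finite perimeter. The terms with $l\ge1$ are then bounded by
$C\|\phi\|_{C^{k-2}}$. Increasing $m$ if necessary, we may suppose $k-2<m<k-1$,
and \eqref{eq:star} follows again. In all cases, we now have $0<\sigma<2$.

\emph{Step 3: dyadic estimates.} Define Schwartz functions $\psi^a$ by
$\hat\psi^a(\zeta)=\hat\psi(\zeta)(-i\zeta_a)^k/\sum_b\zeta_b^{2k}$. Then
$\psi_j=2^{-jk}\sum_a\partial_a^k\psi^a_j$ for $j\ge1$, where
$\psi_j^a=2^{jp}\psi^a(2^j\,\cdot)$. With $w_j\defi\psi_j*w$ and
$g_j\defi\sgn w_j$, we obtain
\begin{equation}\label{eq:wj}
  \|w_j\|_1=\int w\,(\psi_j*g_j)
  =2^{-jk}\sum_a\int w\,\partial_a^k(\psi^a_j*g_j).
\end{equation}
In case (ii), it follows that
\[
  \sum_{j=1}^L2^{j\sigma}\|w_j\|_1=\sum_a\int w\,\partial_a^k\phi_a,\qquad
  \phi_a\defi\sum_{j=1}^L2^{-jm}\psi_j^a*g_j .
\]
By (b), $\|\phi_a\|_{C^m}$ is bounded independently of $L$. So
$w\in W^{\sigma,1}$, by \eqref{eq:star} and (a).

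\emph{Step 4: second differences.} In cases (iii) and (iv), we have
$1\le\sigma<2$. Since $\|\psi_j^a*g_j\|_{C^m}\le C2^{jm}$, Equations
\eqref{eq:star} and \eqref{eq:wj} give $\|w_j\|_1\le C2^{-j\sigma}$. By (c), for
$|h|\le1$,
\[
  \|w(\cdot+h)-2w+w(\cdot-h)\|_1
  \le C\sum_j\min(1,4^j|h|^2)\,2^{-j\sigma}\le C|h|^\sigma .
\]
For a general function and $\sigma=1$, such an estimate would not imply bounded
variation. However, the two numbers $\one_E(o\pm h)-\one_E(o)$ never have
opposite signs, so
\[
  |\one_E(o+h)-\one_E(o)|\le|\one_E(o+h)-2\cdot\one_E(o)+\one_E(o-h)| .
\]
Given a compact set $K\subset V$, choose $\chi=1$ near $K$. Then
$\|\one_E(\cdot+h)-\one_E\|_{L^1(K)}\le C|h|^\sigma$ for small $h$. If
$\sigma=1$, the difference quotients of $\one_E$ are locally bounded in $L^1$, so
its derivatives are Radon measures. If $\sigma>1$, its derivatives vanish.
\end{proof}

\begin{example}
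Let $E\subset\RR^2$ be the domain bounded by the von Koch snowflake. The supremum
of all $\sigma$ with $\one_E\in W^{\sigma,1}$ is $2-\log4/\log3$ \cite{Lo19}.
Hence, in $\RR^{2|q}$, the infimum of the orders valid for all retractions is
$k-2+\log4/\log3$.
\end{example}

\section{Boundary terms---the question of naturality}\label{sec:natural}

The flux in Theorem~\ref{thm:flux} is independent of $\nabla$, but the integrand
need not be. We now decide when some other integrand can avoid all choices.

\begin{definition}
A \emph{natural transgression} in dimension $(p,q)$ assigns to each pair of
retractions $\gamma,\gamma'$, on each supermanifold $M$ of this dimension, an
$\RR$-linear map $\Psi_{\gamma,\gamma'}$ from $|\Ber|M$ to smooth vector
densities on $M_0$, subject to the following conditions.
\begin{enumerate}[(N1)]
\item $\dv\Psi_{\gamma,\gamma'}\omega=\gamma'_!\omega-\gamma_!\omega$.
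\item $\Psi$ commutes with restriction to open subspaces and with isomorphisms.
\item If $\gamma'$ depends smoothly on finitely many real parameters, then so
does the value of $\Psi_{\gamma,\gamma'}\omega$ at each point.
\end{enumerate}
\end{definition}

Condition (N1) says that the formula of Theorem~\ref{thm:flux} holds, with $\Psi$
in place of $\Phi$, for all small balls $E$. We impose no bound on the order of
$\Psi$.

\begin{theorem}\label{thm:natural}
A natural transgression exists if and only if $p=1$ or $q\le5$. In these cases,
$\Phi^\nabla$ is one, and it does not depend on $\nabla$.
\end{theorem}

The proof rests on a rigidity lemma. Let $q\ge6$, let $\gamma$ be the standard
retraction of $\RR^{p|q}$, and put $t_i\defi\xi_{2i-1}\xi_{2i}$ for $i=1,2,3$.
For a triple $X=(X_1,X_2,X_3)$ of vector fields on $\RR^p$, a subset
$I\subseteq\{1,2,3\}$ and $f\in C^\infty(\RR^p)$, define
\[
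  \gamma_X^*(u_0)\defi u+\sum_{i=1}^3t_iX_i(u),\qquad
  \omega_{I,f}\defi f(u)\Big(\prod_{i\notin I}t_i\Big)\xi_7\cdots\xi_q\,|Dx| .
\]
Let $\Phi^0$ be the transgression for the standard flat connection.

\begin{lemma}\label{la:rigid}
Any natural transgression $\Psi$ satisfies
$\Psi_{\gamma,\gamma_X}\omega_{I,f}=\Phi^0_{\gamma,\gamma_X}\omega_{I,f}$.
\end{lemma}

\begin{proof}
Let $U_I(X,f)$ be the difference of the two sides. It is divergence-free and
linear in $f$, and it depends smoothly on parameters in $X$. It is equivariant
under all automorphisms which preserve $\gamma$ and have an affine underlying
map.

For a smooth function $a>0$, consider the automorphism
$\xi_{2i-1}\mapsto a(u)\xi_{2i-1}$. It replaces $X_i$ by $aX_i$ and $|Dx|$ by
$a^{-1}|Dx|$. If $i\notin I$, it fixes $\omega_{I,f}$. Letting $a$ be a constant
tending to $0$, we see that $U_I$ does not depend on $X_i$. If $i\in I$, it
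replaces $f$ by $f/a$, so that
\begin{equation}\label{eq:gauge}
  U_I(\dots,aX_i,\dots,f)=U_I(\dots,X_i,\dots,af).
\end{equation}
In particular, $U_I$ is positively homogeneous of degree one in $X_i$. Being
smooth on each finite-dimensional space of vector fields, it is linear in $X_i$.
Hence \eqref{eq:gauge} holds for all smooth $a$, and it suffices to prove that
$U_I$ vanishes for constant vector fields $X_i=w_i$, $i\in I$.

For these, $f\mapsto U_I(X,f)$ is linear, local and translation invariant. By
Peetre's theorem \cite[Section~19]{KMS93}, it is a differential operator with
constant coefficients. Its symbol
\[
  P\big(\zeta;(w_i)_{i\in I}\big)\defi e^{-\zeta}\,U_I(X,e^{\zeta})\in\RR^p,
  \qquad\zeta\in(\RR^p)^*,
\]
is polynomial in $\zeta$ and multilinear in the $w_i$. It is symmetric in the
$w_i$, because the pairs $(\xi_{2i-1},\xi_{2i})$, $i\in I$, may be permuted
without changing $\omega_{I,f}$. It is $\mathrm{GL}(p,\RR)$-equivariant, because
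$f$ and $U_I$ both carry one density factor. Finally, $\zeta(P)=0$, because
$\dv U_I=0$.

Suppose that $\zeta(w)\ne0$. The linear map which fixes $w$ and doubles every
vector in $\ker\zeta$ preserves both $\zeta$ and $w$. It therefore fixes the
vector $P(\zeta;w,\dots,w)\in\ker\zeta$, which must thus be zero. By continuity
and polarisation, $P=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:natural}]
If $\Phi^\nabla$ is independent of $\nabla$, it satisfies (N1)--(N3) by
construction. For $q\le5$, independence follows from \eqref{eq:k2}. For $p=1$,
the difference of two such operators is local and has locally constant values.
Cutting off $\omega$ inside an interval shows that it is zero.

Now let $p\ge2$ and $q\ge6$, and suppose that $\Psi$ is a natural transgression.
Take $X_1=X_2=\partial_1$ and $X_3=\partial_2$, so that $\nu^1=t_1+t_2$ and
$\nu^2=t_3$. By Lemma~\ref{la:rigid} and the definition of $\Phi^0$,
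\begin{equation}\label{eq:values}
\begin{split}
  \Psi_{\gamma,\gamma_X}\omega_{\{1,2,3\},f}
  &=\big(-\tfrac23\partial_1\partial_2f,\ -\tfrac13\partial_1^2f,\ 0,\dots,0\big),\\
  \Psi_{\gamma,\gamma_X}\omega_{\{1,3\},f}
  &=\big(\tfrac12\partial_2f,\ \tfrac12\partial_1f,\ 0,\dots,0\big).
\end{split}
\end{equation}
In particular, $\Psi_{\gamma,\gamma_X}\omega=0$ for
$\omega\defi\omega_{\{1,2,3\},u_2}$.

Introduce new coordinates $\tilde x$ by
\[
  \tilde u_1=e^{u_1},\qquad\tilde\xi_1=e^{u_1}(1+t_2)\xi_1,\qquad
  \tilde\xi_3=e^{u_1}\xi_3,
\]
leaving the others unchanged. They are adapted to $\gamma$, and
\[
  \gamma_X^*(\tilde u_{1,0})=e^{u_1}(1+t_1)(1+t_2)=\tilde u_1+\tilde t_1+\tilde t_2 .
\]
So $\gamma$ and $\gamma_X$ have the same expressions in the new coordinates as in
the old ones. The Jacobian matrix is block triangular, with Berezinian
$e^{-u_1}(1+t_2)^{-1}$. Hence $|Dx|=(\tilde u_1+\tilde t_2)|D\tilde x|$, and in
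the new coordinates
\[
  \omega=\omega_{\{1,2,3\},\tilde u_1\tilde u_2}+\omega_{\{1,3\},\tilde u_2}.
\]
By (N2) and \eqref{eq:values}, the first component of
$\Psi_{\gamma,\gamma_X}\omega$ in these coordinates is $-\frac23+\frac12\ne0$.
This is a contradiction.
\end{proof}

\section{Boundary terms---singular retractions}\label{sec:poles}

We now turn to retractions and densities which are given only on an open subspace
$N\subset M$ and may blow up at its boundary.

\begin{definition}
A \emph{defining function} for $N$ is a function $\rho\in C^\infty(M_0)$ which is
positive on $N_0$, vanishes on $\partial N_0$, and has the following property.
Near each point of $\partial N_0$, in a suitable chart, it is the product of a
positive smooth function and a real analytic function.
\end{definition}

No condition is imposed on $d\rho$. If $N_0=\{\rho_1>0,\dots,\rho_n>0\}$, then
$\rho_1\cdots\rho_n$ is a defining function in either of two cases: the $\rho_i$
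are smooth boundary functions in the sense of \cite{AHP12}, or they are arbitrary
analytic functions. The drop $\{u_1>0,\ u_2^2<u_1^2(1-u_1)\}$ is thus included.
So is the complement of an analytic set $\{f_1=\dots=f_n=0\}$, with
$\rho=\sum_if_i^2$.

\begin{definition}
A smooth function on $N_0$ \emph{has poles along $\rho$} if each point of
$\partial N_0$ has a neighbourhood $U_0$ such that, on $N_0\cap U_0$, the
function is a finite sum of terms $c\,\rho^{-a}b$. Here $a\in\NN$,
$b\in C^\infty(U_0)$, and $c$ is bounded and locally constant on $N_0\cap U_0$.

A superfunction, density or Berezin density on $N$ has poles along $\rho$ if its
coefficients in the charts of $M$ do. A retraction $\gamma$ on $N$ has poles
along $\rho$ if $\gamma^*(h)$ does for all $h\in C^\infty(M_0)$. A density or
Berezin density is \emph{admissible} if it has poles along $\rho$ and its support
is relatively compact in $M_0$.
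\end{definition}

The functions with poles along $\rho$ form an algebra which is stable under
differentiation, so these notions do not depend on charts. Data which are smooth
on $M$ are included.

Let $\gamma$ have poles along $\rho$. Comparing it with the retraction of a chart
of $M$ by means of \eqref{eq:local}, we see that $\gamma_!$ preserves
admissibility. In such a chart, $\gamma^*(\rho)=\rho(u)(1+\eps)$, where $\eps$ is
nilpotent and has poles along $\rho$. Hence, for two such retractions,
\begin{equation}\label{eq:lambda}
  \lambda\defi\gamma'^*(\log\rho)-\gamma^*(\log\rho)
\end{equation}
is even and nilpotent, and has poles along $\rho$.

The next lemma is a variant of a theorem of Atiyah \cite{At70} and
Bernstein--Gelfand \cite{BG69}. We recall the argument.

\begin{lemma}\label{la:zeta}
Let $\beta$ be an admissible density. The integral
$Z(s,\beta)\defi\int_{N_0}\rho^s\beta$, defined for $\operatorname{Re}s\gg0$,
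extends meromorphically to $\CC$, with poles of order at most $p$.
\end{lemma}

\begin{proof}
By a partition of unity, we may assume that $\beta=c\rho^{-a}b\,|du_0|$, where
$b$ is supported in a small chart $U_0$ about a boundary point. We use Hironaka's
theorem as stated in \cite{At70}. There is a proper analytic map
$\pi\colon\tilde U\to U_0$ from an analytic manifold, which is an isomorphism
over $\{\rho\ne0\}$, such that $\rho\circ\pi$ is locally a unit times a monomial
$y^n$ in suitable coordinates $y$.

Cover the compact set $\pi^{-1}(\supp b)$ by finitely many such coordinate cubes.
Each open orthant of a cube is connected and avoids the zeros of $\rho\circ\pi$.
It is therefore mapped either into $N_0$ or into its complement. In the first
case, $c\circ\pi$ and the sign of the Jacobian of $\pi$ are constant on it. So
$Z(s,\beta)$ is a finite sum of integrals
\[
  \int_{]0,\infty[^p}\prod_iy_i^{n_i(s-a)}\;\tilde b(s,y)\,dy,
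\]
where $\tilde b$ is entire in $s$, and smooth and compactly supported in
$y\in\RR^p$. Repeated integration by parts continues these integrals, and each
variable contributes at most simple poles.
\end{proof}

\begin{definition}
Let $R_j(\beta)$ be the coefficient of $s^{-j}$ in the Laurent expansion of
$Z(s,\beta)$ at $0$. For admissible $\omega$, the \emph{finite part} of the
Berezin integral is
\[
  \operatorname{fp}\int_{(N,\gamma)}\omega\defi R_0(\gamma_!\omega).
\]
\end{definition}

If $\beta$ is integrable, then $Z(s,\beta)\to\int_{N_0}\beta$ as $s\to0^+$. In
this case $R_0(\beta)=\int_{N_0}\beta$, and $R_j(\beta)=0$ for $j\ge1$. So the
finite part extends the integral, and for $j\ge1$, $R_j(\beta)$ depends only on
the germ of $\beta$ along $\partial N_0$.

\begin{theorem}[Change of variables formula with poles]\label{thm:residue}
Let $\rho$ be a defining function for $N$, let $\gamma,\gamma'$ be retractions on
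$N$ with poles along $\rho$, and let $\omega\in|\Ber|N$ be admissible. Then, with
$\lambda$ as in \eqref{eq:lambda},
\[
  \operatorname{fp}\int_{(N,\gamma')}\omega=\operatorname{fp}\int_{(N,\gamma)}\omega
  +\sum_{j=1}^{\min(p,k)}\frac1{j!}R_j\big(\gamma_!(\lambda^j\omega)\big).
\]
The symbol $\operatorname{fp}$ may be omitted from any integral which converges.
\end{theorem}

\begin{proof}
Both sides are linear in $\omega$, so we may assume that the closure of its
support lies in a chart of $M_0$. For real $s$, put
\[
  \omega_s\defi\gamma'^*(\rho^s)\,\omega=\gamma^*(\rho^s)\,e^{s\lambda}\omega .
\]
Applying \eqref{eq:local} to $\omega_s$ and using \eqref{eq:facts}, we obtain on
$N_0$
\[
  \rho^s\gamma'_!\omega-\rho^s\gamma_!(e^{s\lambda}\omega)
  =\sum_{0<|\alpha|\le k}\frac{(-1)^{|\alpha|}}{\alpha!}\,
  \partial^\alpha\big(\rho^s\gamma_!(\nu^\alpha e^{s\lambda}\omega)\big).
\]
The density $\gamma_!(\nu^\alpha e^{s\lambda}\omega)$ is a polynomial in $s$ with
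admissible coefficients. Hence, for large $s$, the function
$\rho^s\gamma_!(\nu^\alpha e^{s\lambda}\omega)$ and its derivatives up to order
$k$ are $O(\rho^2)$ on $N_0$. Since $\rho$ is smooth and vanishes on
$\partial N_0$, the extension of this function by zero is of class $C^k$ and has
compact support. The right hand side therefore integrates to zero, and
\begin{equation}\label{eq:zeta-identity}
  Z(s,\gamma'_!\omega)=\sum_{j=0}^k\frac{s^j}{j!}\,
  Z\big(s,\gamma_!(\lambda^j\omega)\big).
\end{equation}
This identity extends to all $s$ by Lemma~\ref{la:zeta}. The assertion follows on
comparing the constant terms at $s=0$.
\end{proof}

The ambient space $M$ only serves to specify the singularities. Choosing it
compact, one may treat infinity as part of the boundary.

For manifolds with corners, the residues can be sorted by faces. Let
$\rho_1,\dots,\rho_n$ be boundary functions for $N$, let $\rho$ be their product,
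and for $s\in\CC^n$ put
\[
  Z(s,\beta)\defi\int_{N_0}\rho_1^{s_1}\cdots\rho_n^{s_n}\,\beta .
\]
Near a point of $\overline{N_0}$, those $\rho_i$ which vanish there are part of a
coordinate system, and $N_0$ is an orthant. In one variable,
$\int_0^\infty y^{s-a}b(y)\,dy$ has at most a simple pole at $s=0$. Its residue
is the coefficient of $y^{-1}$ in $y^{-a}b$, and its constant term is Hadamard's
finite part. Consequently, $s_1\cdots s_nZ(s,\beta)$ is holomorphic near $0$.

For $I\subseteq\{1,\dots,n\}$, let $\Res_I\beta$ be the coefficient of
$\prod_{i\in I}s_i^{-1}$ in $Z(s,\beta)$. In the above coordinates, one extracts
the coefficient of $\prod_{i\in I}\rho_i^{-1}$ from $\beta$, and takes the finite
part of its integral over the face $\{\rho_i=0\text{ for }i\in I\}$. If $\beta$
is integrable, then $\Res_\emptyset\beta=\int_{N_0}\beta$.

\begin{corollary}\label{cor:corners}
Let $N$ be a supermanifold with corners, let $\gamma,\gamma'$ have poles along
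$\rho$, and let $\omega$ be admissible. With
$\lambda_i\defi\gamma'^*(\log\rho_i)-\gamma^*(\log\rho_i)$, we have
\[
  \Res_\emptyset(\gamma'_!\omega)=\sum_{I\subseteq\{1,\dots,n\}}
  \Res_I\gamma_!\Big(\omega\prod_{i\in I}\lambda_i\Big).
\]
\end{corollary}

\begin{proof}
The proof of \eqref{eq:zeta-identity} applies with all $s_i$ large, and with
$\sum_is_i\lambda_i$ in place of $s\lambda$. It gives
\[
  Z(s,\gamma'_!\omega)=\sum_j\frac{s^j}{j!}\,Z\big(s,\gamma_!(\lambda^j\omega)\big),
\]
where $j$ is now a multi-index. As the poles in each $s_i$ are simple, only
$j\in\{0,1\}^n$ contribute to the constant term.
\end{proof}

\begin{remark}
Suppose that $\gamma$, $\gamma'$ and $\omega$ are smooth on $M$, and put
$\tau_i\defi\gamma'^*\rho_i-\gamma^*\rho_i$. Then
$\lambda_i=\sum_{l\ge1}\frac{(-1)^{l-1}}l(\tau_i/\gamma^*\rho_i)^l$. In the above
coordinates, the term with index $I\ne\emptyset$ becomes
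\[
  \sum_{j_i\ge1,\ i\in I}\ \frac1{j!}\int_{\{\rho_i=0,\ i\in I\}}
  \Big(\prod_{i\in I}(-\partial_{\rho_i})^{j_i-1}\Big)\gamma_!(\tau^j\omega).
\]
This is \eqref{eq:AHP}, in the form given in \cite[Corollary~5.17]{AHP12}. Thus
the sum over multi-indices in \eqref{eq:AHP} is the expansion of a product of
logarithms, and the derivations $D$ are not needed to state the result.
\end{remark}

Retractions with poles arise whenever a substitution degenerates at the boundary.
Let $\varphi\colon M'\to M$ be a morphism of supermanifolds of dimension $(p,q)$
which restricts to an isomorphism $N'\to N$ of open subspaces. In local
coordinates, let $\delta_0$ and $\delta_1$ be the functions underlying the
determinants of the two diagonal blocks of its Jacobian matrix.

\begin{corollary}\label{cor:subst}
Let $\rho$ be a defining function for $N'$ along which $1/\delta_0$ and
$1/\delta_1$ have poles. Let $\gamma$ and $\gamma'$ be retractions on $M$ and
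$M'$, respectively. If $\omega\in|\Ber|M$ and
$\overline{N_0'}\cap\varphi_0^{-1}(\supp\omega)$ is compact, then
\[
  \int_{(N,\gamma)}\omega=\sum_{j=0}^{\min(p,k)}\frac1{j!}
  R_j\big(\gamma'_!(\lambda^j\varphi^*\omega)\big),\qquad
  \lambda\defi(\varphi^*\gamma)^*(\log\rho)-\gamma'^*(\log\rho).
\]
\end{corollary}

\begin{proof}
The left hand side converges, and it equals
$\int_{(N',\varphi^*\gamma)}\varphi^*\omega$ by \eqref{eq:facts}. By
Theorem~\ref{thm:residue}, it remains to check that $\varphi^*\omega$ and
$\varphi^*\gamma$ have poles along $\rho$.

The Berezinian of $\varphi$ only requires the inversion of the odd diagonal
block, and $\sgn\delta_0$ is locally constant on $N_0'$. This settles the case of
$\varphi^*\omega$. Next, apply \eqref{eq:taylor} to $\varphi_0\circ\gamma'$ and
$\gamma\circ\varphi$. For $h\in C^\infty(M_0')$, we find on $N'$
\[
  (\varphi^*\gamma)^*(h)=(\gamma\circ\varphi)^*(h\circ\varphi_0^{-1})
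  =\sum_{|\alpha|\le k}\frac{\kappa^\alpha}{\alpha!}\,\gamma'^*(Y^\alpha h).
\]
Here $\kappa=\varphi^*\gamma^*(u_0)-\gamma'^*\varphi_0^*(u_0)$ is smooth on the
chart of $M'$, and $Y_a$ is the pullback of $\partial_a$ under $\varphi_0$. By
Cramer's rule, the coefficients of $Y_a$ have poles along $\rho$.
\end{proof}

\begin{remarks}\mbox{}
\begin{enumerate}[(i)]
\item If $\varphi$ and $\rho$ are real analytic, the hypothesis on $\delta_0$ and
$\delta_1$ is no restriction. It suffices to replace $\rho$ by
$\rho\,|\delta_0|^2|\delta_1|^2$, where the norms are taken with respect to
smooth metrics on the line bundles in question.
\item Polar coordinates have the following shape. We have $M'=S\times A$, where
$S_0$ is compact and $A$ is an ordinary manifold of dimension $r$. Moreover,
$N'=S\times A^+$, and $\rho$ is a defining function for $A^+\subset A$. Taking
for $\gamma'$ a product retraction, we may integrate over $S$ first and apply
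Lemma~\ref{la:zeta} on $A$. This gives
\[
  \int_{(N,\gamma)}\omega=\sum_{j=0}^{\min(r,k)}\frac1{j!}
  R_j\Big(\int_S\lambda^j\varphi^*\omega\Big).
\]
So in rank $r$ there are at most $r$ boundary terms, each of which is an ordinary
residue on the radial space.
\end{enumerate}
\end{remarks}

\begin{examples}\mbox{}
\begin{enumerate}[(i)]
\item Let $M=\RR^{p|2k}$ with its standard retraction $\gamma$, and let
$N_0=\RR^p\setminus\{0\}$ and $\rho=|u_0|^2$. Put
$\eta\defi2\sum_i\xi_{2i-1}\xi_{2i}$. The polar retraction
$\gamma'^*(u_0)=u\sqrt{1+\eta/|u|^2}$ has poles along $\rho$, and
$\lambda=\log(1+\eta/|u|^2)$. Here $Z$ has only simple poles. By Pizzetti's
expansion of spherical means, for smooth $b$,
\[
  R_1\big(|u_0|^{-2j}b\big)=\frac{\pi^{p/2}\,(\Delta^lb)(0)}{4^l\,l!\,(j-1)!}
  \quad\text{if }l\defi j-\tfrac p2\in\NN_0,
\]
and this residue vanishes otherwise. For compactly supported $\omega$ on $M$,
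there is therefore no boundary term if $p$ is odd. If $p$ is even, then
\[
  \operatorname{fp}\int_{(N,\gamma')}\omega=\int_M\omega
  +\pi^{p/2}\sum_{j=p/2}^k
  \frac{(-1)^{j-1}\big(\Delta^{j-p/2}\gamma_!(\eta^j\omega)\big)(0)}
       {4^{j-p/2}\,j!\,(j-p/2)!}.
\]
For $p=2$, $k=1$ and $\omega=f|Dx|$, the last term is $2\pi f_0(0)$. In
\cite[Examples~5.18]{AHP12} this value is found by a separate limiting argument;
for rank one in general, compare \cite{AP14,AP16}.

\item We pass to arbitrary rank $r\le n$. Let $M$ be the space of pairs
$(u,\xi)$, consisting of an even $n\times r$ matrix and an odd $2m\times r$
matrix, with its standard retraction $\gamma$. Let $J$ be the standard symplectic
matrix of size $2m$.

Let $S$ be the product of the Stiefel manifold of $n\times r$ matrices $O$ with
$O^\top O=1$ and the space of odd $2m\times r$ matrices $\Theta$. Let $C$ be the
upper triangular matrix, equal to $1$ modulo nilpotents, such that
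$C^\top C=1-\Theta^\top J\Theta$. Let $A$ be the space of upper triangular
$r\times r$ matrices $Y$, with boundary functions $\rho_i=Y_{ii}$. The
Gram--Schmidt decomposition for the form $u^\top u+\xi^\top J\xi$ is the morphism
\[
  \varphi\colon S\times A\longrightarrow M,\qquad
  \varphi^*(u)=OCY,\quad\varphi^*(\xi)=\Theta Y .
\]
It is proper, and it maps $\{Y_{ii}>0\text{ for all }i\}$ isomorphically onto the
locus where $u$ has rank $r$, whose complement is a null set. The retraction
$\varphi^*\gamma$ fixes $O$ and sends $Y$ to $CY$. Comparing it with the product
retraction, we get $\lambda_i=\log C_{ii}$.

To find the Berezinian, we factor $\varphi$ as
\[
  (O,\Theta,Y)\longmapsto(O,\Theta',Y')\defi(O,\Theta C^{-1},CY)
  \longmapsto(OY',\Theta'Y').
\]
The Berezinian of the first map depends only on $\Theta$. That of the second is
$\prod_i(Y'_{ii})^{n-i}(\det Y')^{-2m}$, by the classical Jacobian
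\cite[Theorem~2.1.13]{Mu82}. Hence
\[
  \varphi^*|Dx|=\prod_iY_{ii}^{n-2m-i}\,|dY|\,\varsigma
\]
for a Berezin density $\varsigma$ on $S$. For compactly supported $f$,
Corollary~\ref{cor:corners} yields
\[
  \int_Mf\,|Dx|=\sum_I\Res_I\Big(\prod_{i=1}^rY_{ii}^{n-2m-i}\,|dY|
  \int_S\varphi^*(f)\prod_{i\in I}\log C_{ii}\;\varsigma\Big).
\]
Only the sets $I$ with $i>n-2m$ for all $i\in I$ contribute. For each such $i$,
the residue takes the Taylor coefficient of order $2m-n+i-1$ in $Y_{ii}$ at
$Y_{ii}=0$. For $r=m=1$ and $n=2$, we have $\log C=-\Theta_1\Theta_2$, and the
boundary term is $-2\pi f_0(0)$, in agreement with (i).
\end{enumerate}
\end{examples}

\end{document}
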